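\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}

\title[The population stability problem]{Amplified fluctuations and the population stability problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the population stability problem of Goldwasser, Ostrovsky, Scafuro and Sealfon, agents with little memory meet in random pairs and may split or die. They must keep their number close to a target $N$ while a fully informed adversary inserts and deletes agents. The known protocol is synchronous, has a polylogarithmic number of states and tolerates $N^{1/4-\epsilon}$ alterations per round. We give a randomized protocol with $15$ states which tolerates $c\sqrt{N\log N}$ alterations per unit of time, with or without synchrony. This order is optimal: no protocol with $S$ states tolerates $C\sqrt{N(S+\log N)}$. A variant detects whether the population is above or below a threshold. This answers the questions of Goldwasser et al.\ on asynchrony and on detection.
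\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tissue keeps a nearly constant number of cells although no cell can count the others. Goldwasser, Ostrovsky, Scafuro and Sealfon~\cite{GOSS} formalized this task as the \emph{population stability problem}. Anonymous agents interact in random pairs, as in the population protocols of Angluin et al.~\cite{AADFP}, and they may also split or die. An adversary reads every memory and, at a bounded rate, deletes agents of its choice and inserts agents in states of its choice. The population has to stay between $(1-\alpha)N$ and $(1+\alpha)N$.

The protocol of~\cite{GOSS} runs in synchronous rounds, with $\omega(\log^2N)$ states and three-bit messages. It tolerates $O(N^{1/4-\epsilon})$ alterations per round for polynomially many rounds. We know of no later improvement; see also the survey of Doty and Eftekhari~\cite{DEsurvey}. Section~1.2 of~\cite{GOSS} asks whether the problem can be solved without synchrony, in particular under the usual random scheduler, and whether changes of size can be detected against this adversary. Dynamic size counting~\cite{DE} concerns a different situation: it estimates $\log n$ up to a constant factor, where $n$ is the current size, during periods in which the adversary does not act.

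This paper answers both questions and finds the largest tolerable rate. For every fixed $\alpha$, a protocol with $15$ states and three-bit messages keeps the population within $(1\pm\alpha)N$ against $c\sqrt{N\log N}$ alterations per unit of time, for a time $\exp(N^{1/20})$ (Theorem~\ref{thm:reg}). The same protocol serves for the synchronous and the asynchronous scheduler. A variant with $30$ states lets almost all agents learn on which side of $N$ the size lies (Theorem~\ref{thm:det}). Conversely, $C\sqrt{N(S+\log N)}$ alterations per unit of time defeat every protocol with $S$ states (Theorem~\ref{thm:imp}). The optimal rate is therefore $\Theta(\sqrt{N\log N})$ whenever $15\le S=O(\log N)$. For larger $S$ the two bounds differ by a factor of order $\sqrt{S/\log N}$, and we do not close this gap.

The obstacle is that the mean dynamics of the proportions of agents does not depend on $n$. As Goldwasser et al.\ observed, the size can be read from the variance of these proportions. But the fluctuations involve only about $\sqrt N$ agents per unit of time, which is fewer than our adversary may alter. The protocol must therefore rely on atypically large fluctuations, and must amplify them before they can be cancelled.

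\medskip\noindent
{\bf Amplified Fluctuations.} The agents hold a vote again and again. Each vote starts from an almost exact tie, with a bias of order $\sqrt{\log N/N}$ in favor of $-1$, and a majority dynamics then makes the margin grow exponentially. The opinion $+1$ wins with probability about $N^{-n/(50N)}$, which is very sensitive to $n$. Agents split after such an upset, and they die at a rate that balances the splits when $n\approx N$.

The robustness of a vote is that of a supercritical branching process. For a Yule process of rate $\mu$ with individuals killed at times $s_i$, the normalized limit is the unperturbed one minus a series with weights $e^{-\mu s_i}$; see Leskel\"a, Robert and Simatos~\cite[Section~2]{LRS}. We use the same discounted representation for the margin. Although a vote takes a time of order $\log N$, the weights have a bounded integral, so the adversary gains only what it could do in bounded time.

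The components of the protocol have a history. The majority dynamics is that of Angluin, Aspnes and Eisenstat~\cite{AAE}; for its behavior at margins of order $\sqrt{n\log n}$ see Condon et al.~\cite{CHKM} and Clementi et al.~\cite{CGGNPS}. The competition of bias and noise in a passage through a bifurcation was studied by Kondepudi and Nelson~\cite{KN}. Our clock uses the drip and epidemic mechanism of Doty et al.~\cite{DEGSSU}, and is related to the oscillator of Dudek and Kosowski~\cite{DK}. Repeating a majority computation under a clock appears in Berenbrink et al.~\cite{BBHK} and in G\k{a}sieniec et al.~\cite{GGS}, where meetings of non-consecutive hours also erase the hour.

Section~\ref{sec:lin} contains general results on perturbed recursions. The model and the protocol are defined in Section~\ref{sec:prot}. The clock is analyzed in Section~\ref{sec:clock}, one vote in Section~\ref{sec:vote}, and the whole system in Section~\ref{sec:reg}. Section~\ref{sec:imp} proves the impossibility result and can be read right after the definition of the model.

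\section{Linear Recursions with Perturbations}\label{sec:lin}

Let $0<\delta_k\le p\le 1/30$ and $t_k=\sum_{j<k}\delta_j$. For a sequence $(z_k)$ put
\[
Dz_k=(z_{k+1}-z_k)/\delta_k .
\]
A \emph{window} is a set of indices $\{j,\dots,l-1\}$ whose duration $t_l-t_j$ is at most $2$. A sequence $(e_k)$, defined on an interval of integers, has \emph{strength} $E$ if its sum over every window in that interval is at most $E$ in absolute value.

Two elementary comparisons will be used without comment. First, if $Dz\le -az+a'$ with $0<a\le1$ and $a'\ge0$, then $z_k\le |z_j|e^{-a(t_k-t_j)}+a'/a$ for $k\ge j$. Second, suppose that $Dz\le f(z)$, that $f$ is $1/p$-Lipschitz and that $f(z^*)\le0$. Then the inequality $z\le z^*$ persists once it holds, because $z\mapsto z+\delta_kf(z)$ is non-decreasing.

\begin{lemma}[Smoothing]\label{lem:smooth}
If $z_{k+1}=z_k+\delta_kF_k+e_k$ and $(e_k)$ has strength $E$, there is a sequence $(\tilde z_k)$ with $z_k\le\tilde z_k\le z_k+4E$ and $|D\tilde z_k-F_k|\le E$.
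\end{lemma}

\begin{proof}
Cut the index set into consecutive windows with durations in $[1,2]$, followed possibly by one shorter window. On each of the former, spread the sum of the $e_k$ proportionally to $\delta_k$, and call the result $e'_k$. On the shorter one put $e'_k=0$. Then $|e'_k|\le E\delta_k$, and the partial sums of $e'_k-e_k$ are bounded by $2E$. Start $\tilde z$ at $z+2E$ and give it the increments $\delta_kF_k+e'_k$.
\end{proof}

\subsection*{Contraction and Escape}
Consider the recursion
\begin{equation}\label{eq:rec}
m_{k+1}=(1+\delta_kg_k)m_k+e_k,\qquad j\le k<l,
\end{equation}
where $|g_k|\le2$ and $(e_k)$ has strength $E$. If $W_j>0$ and $W_{k+1}=W_k/(1+\delta_kg_k)$, summation gives the \emph{discounted representation}
\begin{equation}\label{eq:disc}
W_lm_l=W_jm_j+\sum_{k=j}^{l-1}W_{k+1}e_k .
\end{equation}

\begin{proposition}\label{prop:lin}
Let $t=t_l-t_j$ in~\eqref{eq:rec}.
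\begin{enumerate}
\item[(i)] If $g_k\le-1/4$ for all $k$, then $|m_l|\le|m_j|e^{-t/4}+44E$.
\item[(ii)] If $g_k\ge1/4$ for all $k$ and $|m_j|\ge200E$, then $m_l$ has the sign of $m_j$ and $|m_l|\ge|m_j|e^{t/6}/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:smooth} gives a sequence with $|D\tilde m_k-g_k\tilde m_k|\le9E$. In case~(i) it follows that $|\tilde m_l|\le|\tilde m_j|e^{-t/4}+36E$, which gives the claim. In case~(ii) we may assume $m_j>0$. While $\tilde m\ge180E$ we have $D\tilde m\ge\tilde m/5$. Since $1+\delta_k/5\ge e^{\delta_k/6}$, we get $\tilde m_l\ge m_je^{t/6}$, and $m_l\ge\tilde m_l-4E\ge\tilde m_l/2$.
\end{proof}

The random part of the sum in~\eqref{eq:disc} will be handled by the following form of the moderate deviation principle.

\begin{lemma}\label{lem:tail}
Let $M$ be the final value of a martingale which starts at $0$, has a bounded number of increments, each at most $N^{-1/4}$ in absolute value, and has total predictable variation $V\le1$. Let $G$ be an independent standard normal variable. As $N\to\infty$,
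\[
\P\left(M+\sqrt{1-V}\,G>x\sqrt{\log N}\right)=N^{-x^2/2+o(1)},
\]
uniformly over such martingales and over $x$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $|z|\le\log N$. The conditional logarithmic moment generating functions of the increments, evaluated at $z$, add up to $z^2V/2+O(|z|^3N^{-1/4})$. The exponential martingale has mean one, so $\E\exp(zM-z^2V/2)=1+o(1)$. Integrating over $G$ gives
\[
\E\exp\left(z(M+\sqrt{1-V}\,G)\right)=(1+o(1))e^{z^2/2}.
\]
Apply the G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ} with speed $\log N$. The estimate is uniform because the argument applies to any sequence of martingales and any convergent sequence of values of $x$.
\end{proof}

\section{The Model and the Protocol}\label{sec:prot}

A \emph{protocol} has a finite set of states. When two agents interact, each is replaced by zero, one or two agents. The outcome is random, and its law depends only on the two states and on the target $N$.

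An execution consists of steps $k=0,1,\dots$. At the start of step $k$ there are $n_k$ agents. The adversary chooses an integer $1\le\ell_k\le n_k/2$. Then $\ell_k$ disjoint pairs are drawn uniformly at random and interact, and \emph{parallel time} advances by $h_k=2\ell_k/n_k$. Finally the adversary makes \emph{alterations}, each being the deletion of an agent or the insertion of an agent in any state. Inserted agents follow the protocol. The adversary may be randomized and knows the whole past, but not future matchings or coins. It has \emph{rate} $K$ if it makes at most $K$ alterations in every interval of parallel time of length one. We write $\F_k$ for the history up to and including the choice of $\ell_k$.

The choice $\ell_k=1$ is the \emph{asynchronous} random scheduler. The \emph{synchronous} model of~\cite{GOSS} is the case $h_k\ge\gamma$ for a constant $\gamma>0$, and a step is then called a round. In that model, $K'$ alterations per round amount to a rate of at most $(1+1/\gamma)K'$.

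\subsection*{The Rules}
Put
\[
\eps=\sqrt{\frac{\log N}{N}},\quad \theta=N^{-2/5},\quad \eta=N^{-1/3},\quad d=N^{-1/50},\quad\beta=\frac1{90},
\]
and
\begin{equation}\label{eq:w}
w(t)=\cosh(\beta t/2)^{-60},\quad I=\int_\R w,\quad J=\frac89\int_\R w^2,\quad b=\frac{\sqrt J}{5I}\,\eps .
\end{equation}
The state of an agent consists of a \emph{phase} in $(\Z/4\Z)\cup\{\bot\}$ and an \emph{opinion} in $\{-1,0,1\}$. Let $p\le1/30$ be a constant, to be chosen in terms of $\alpha$. Each matched agent independently selects at most one of the following rules, rule $r$ with probability $p\lambda_r$. It applies the rule to itself, using the state that its partner had before the step.

\begin{center}
\begin{tabular}{c|c|p{9.3cm}}
$r$&$\lambda_r$&Action\\ \hline
1&$\beta$&In phase $\bot$, adopt the partner's phase. In phase $j\ne\bot$, move to $j+1$ if the partner has phase $j+1$, and to $\bot$ if the partner has phase $j+2$.\\
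2&$\eta$&In phase $j\neq\bot$, move to $j+1$.\\
3&$1$&With opinion $0$, adopt the partner's opinion. If the two opinions are non-zero and opposite, take opinion $0$.\\
4&$1/3$&If the partner has phase $0$, change the sign of the opinion.\\
5&$b$&Take opinion $-1$.\\
6&$\theta$&If the partner is in state $(2,+1)$, split into two copies.\\
7&$\theta d$&If the partner has phase $2$, die.
\end{tabular}
\end{center}

Rules 1 and 2 form the clock. The previous vote is erased in phase $0$, a new one is held in phase $1$, and its result is read in phase $2$. Phase $3$ separates reading from erasing.

Until the end of Section~\ref{sec:reg}, the adversary has rate
\[
K=p^{3/2}\sqrt{N\log N}=p^{3/2}N\eps,
\]
and initially all agents except at most $K$ are in state $(3,-1)$. The integer $N$ is always taken sufficiently large.

Three-bit messages suffice. The sender chooses uniformly whether to send its phase, its opinion, or the indicator of the state $(2,+1)$. The values $\bot$, opinion $0$ and ``false'' never trigger an action and can share one symbol, which leaves eight symbols. The receiver triples the probabilities of the rules that read the component received, and keeps those of rules 2 and 5. The law of the process is unchanged.

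The target enters only through the probabilities $p\lambda_r$. If only fair coins are available, these probabilities can be rounded to $\lceil\log^2N\rceil$ binary digits and sampled with $O(\log\log N)$ bits of scratch memory, which is the order of the memory used in~\cite{GOSS}. Over a polynomial time, the rounding changes the failure probabilities below by $N^{-\omega(1)}$.

\subsection*{Fluctuations}
Let $k_0$ be the first step with $n_k\notin[N/4,4N]$. For $k<k_0$, let $x_k(s)$ be the proportion of agents in state $s$. Let $U_k(s,s')$ be the number of matched agents in state $s$ whose partner is in state $s'$, and let $U^r_k(s,s')$ count those among them which select rule $r$. Define
\[
\xi^r_k=\frac{U^r_k-p\lambda_rU_k}{n_k},\qquad
\chi_k=p\,\frac{U_k-\E(U_k\mid\F_k)}{n_k},
\]
and set both to $0$ for $k\ge k_0$. We use Section~\ref{sec:lin} with $\delta_k=ph_k$. Unless it is called parallel, time refers to $t_k$. A matched agent and its partner form a uniform pair of distinct agents, so
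\begin{equation}\label{eq:U}
\frac{pU_k}{n_k}=\delta_k\bigl(x_k(s)x_k(s')+O(1/N)\bigr)+\chi_k,\qquad
\frac{U^r_k}{n_k}=\lambda_r\frac{pU_k}{n_k}+\xi^r_k .
\end{equation}
The following estimate is proved in the Appendix.

\begin{proposition}\label{prop:conc}
Fix $r,s,s'$, a stopping time $j$, and $0<x\le\sqrt{\lambda_r}$. Given $\F_j$, with probability at least $1-4\exp(-Nx^2/256)$, every window starting at $j$ satisfies
\begin{equation}\label{eq:conc}
\Bigl|\sum\xi^r_k(s,s')\Bigr|\le x\sqrt{\lambda_r}\quad\text{ and }\quad\Bigl|\sum\chi_k(s,s')\Bigr|\le x\sqrt p .
\end{equation}
\end{proposition}

Let $k_1$ be the first $l$ such that some window $\{j,\dots,l-1\}$ violates~\eqref{eq:conc} with $x=\theta$, for some $r,s,s'$. Put $k^*=k_0\wedge k_1$. These are stopping times.

Let $y_j$ be the proportion of agents with phase $j$. Let $x_+,u,x_-$ be the proportions with opinions $1,0,-1$, and let $m=x_+-x_-$ be the \emph{margin}. Let $v$ be the proportion in state $(2,+1)$, so that
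\begin{equation}\label{eq:v}
x_++y_2-1\le v\le\min(x_+,y_2).
\end{equation}

\begin{proposition}[Mean Dynamics]\label{prop:mean}
In a window $\{j,\dots,l-1\}$ with $l\le k_0$ and $l<k_1$, there are at most $3\sqrt p\,N\eps$ alterations, and $O(N\theta\max y_2+N\theta^{3/2})$ splits and deaths. Before $k^*$, each of the quantities $y_j,y_\bot,x_\pm,u,m$ satisfies $z_{k+1}=z_k+\delta_kF_z+e_k$, where $(e_k)$ has strength $O(\theta)$ and
\begin{align}
F_{y_j}&=\beta y_j(y_{j-1}-y_{j+1}-y_{j+2}+y_\bot)+\eta(y_{j-1}-y_j),\label{eq:y}\\
F_{y_\bot}&=\beta\bigl(2y_0y_2+2y_1y_3-y_\bot(1-y_\bot)\bigr),\label{eq:bot}\\
F_{x_\pm}&=x_\pm(u-x_\mp)\mp y_0m/3,\qquad F_m=(u-2y_0/3)m,\label{eq:x}\\
F_u&=\bigl((1-u)(1-3u)-m^2\bigr)/2.\label{eq:u}
\end{align}
The same holds for $z=\log n$, with $F_z=\theta(v-dy_2)$ and strength $O(\eps)$.
\end{proposition}

\begin{proof}
A window lasts at most $2/p$ in parallel time, so it contains at most $3K/p$ alterations. By~\eqref{eq:U} and~\eqref{eq:conc}, the numbers of splits and of deaths at step $k$, divided by $n_k$, equal $\delta_k\theta v$ and $\delta_k\theta dy_2$ up to sequences of strength $O(\theta^{3/2})$. This gives the first assertion. It also gives the last, since the quadratic terms in the expansion of the logarithm add up to $O(\theta^2)$ over a window.

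Adding or removing $a$ agents changes the average of a function bounded by $1$ by at most $2a/n_k\le8a/N$. So splits, deaths and alterations contribute strength $O(\theta)$. By~\eqref{eq:U}, rules 1 to 4 contribute the stated polynomials, with errors of strength $O(\theta)$. Rule 5 is absorbed in the error because $b\le\theta$.
\end{proof}

We apply Lemma~\ref{lem:smooth}, path by path, to these proportions and to $m$. The smoothed sequences differ from the true ones by $O(\theta)$, and the smoothed proportions are non-negative. They satisfy
\[
Dz=F_z+O(\theta),
\]
with $F_z$ evaluated at the smoothed values. Every argument below that uses $D$ is applied to the smoothed sequences, which we denote by the same letters. Its conclusions hold for the true sequences up to $O(\theta)$. Stopping times, and all estimates of precision $\eps$, refer to the true sequences.

\section{The Phase Clock}\label{sec:clock}

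All statements in this section are deterministic and concern steps before $k^*$. Put
\[
\zeta=N^{-1/10},\qquad T=9\log N,
\]
so that $e^{\beta T}=1/\zeta$ and $\zeta^4=\theta\ll\eta\ll\zeta^3$. We first show that the population is always concentrated on two consecutive phases.

\begin{lemma}\label{lem:region}
We have $y_0y_2\le\zeta^2$, $y_1y_3\le\zeta^2$ and $y_\bot\le5\zeta^2$.
\end{lemma}

\begin{proof}
Initially the three quantities are $O(\theta)$. Assume the bounds at step $k$, and put $P=y_0y_2$. By~\eqref{eq:y}, one step replaces $y_j$ by $y_j(1+\beta\delta_kr_j)+O(\delta_k\eta)$, where $r_j=y_{j-1}-y_{j+1}-y_{j+2}+y_\bot$. Here
\[
(r_0+r_2)/2=y_\bot-(y_0+y_2)/2\le5\zeta^2-\sqrt P .
\]
By the inequality of arithmetic and geometric means, the next value of $P$ is at most
\[
P\bigl(1-\beta\delta_k\sqrt P+5\beta\delta_k\zeta^2\bigr)^2+O(\delta_k\eta)\le P-\beta\delta_kP^{3/2}+O(\delta_k\eta).
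\]
The function $P-\beta\delta_kP^{3/2}$ increases on $[0,\zeta^2]$, and $\eta=o(\zeta^3)$. So the next value is at most $\zeta^2$. The same argument applies to $y_1y_3$. Finally~\eqref{eq:bot} gives $Dy_\bot\le\beta(4\zeta^2-y_\bot(1-y_\bot))+O(\theta)$, and this bound is negative at $y_\bot=5\zeta^2$.
\end{proof}

Fix $\rho\in(0,1/100]$. From now on the constants in $O(\cdot)$ may depend on $\rho$ and $p$, but never on $N$, on the adversary or on the step. Let $\sigma_{-1}=0$, and let $\sigma_{i+1}$ be the first step after $\sigma_i$ at which $y_{i+1}\ge\rho$, phases being read modulo $4$. \emph{Stage} $i$ is the interval $[\sigma_i,\sigma_{i+1})$.

\begin{proposition}\label{prop:clock}
Let $\sigma_i\le k\le\sigma_{i+1}$, $k<k^*$ and $t=t_k-t_{\sigma_i}$. Then $t=O(\log N)$ and
\begin{gather}
y_{i+1}=O(\zeta^2e^{\beta t}),\qquad y_{i+1}\le(1+p)\rho,\qquad y_{i+2}+y_\bot=O(\zeta^2),\label{eq:c1}\\
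y_{i-1}=O(e^{-\beta t/2}+\zeta^2).\label{eq:c2}
\end{gather}
During the stage,
\begin{equation}\label{eq:logi}
Dy_{i-1}=-\beta y_{i-1}(1-y_{i-1})+O(\zeta^2).
\end{equation}
If $k=\sigma_{i+1}$, then $t>T$ and $y_i=1-y_{i+1}+O(\zeta^2)$.
\end{proposition}

In particular, $y_i\ge0.95$ throughout stage $i$, except during an initial time $O(1)$.

\begin{proof}
We argue by induction on $i$, with the hypothesis that $y_i\ge\rho$ and $y_{i+1}\le2\zeta^2$ at step $\sigma_i$. It holds for $i=-1$. To simplify the notation take $i=1$.

By~\eqref{eq:y}, $Dy_2\le\beta y_2+O(\eta)$. This gives the two bounds on $y_2$ in~\eqref{eq:c1}. In particular $y_2=O(\zeta)$ for $t\le T$, so the stage cannot end by time $T$.

We claim that $y_1\ge\rho/2$ up to $\sigma_2$. Assume this up to a step $k<\sigma_2$. Then $y_3=O(\zeta^2)$ up to step $k$ by Lemma~\ref{lem:region}, and also at step $k+1$ by~\eqref{eq:y}. Since
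\[
y_3-y_1-y_2+y_\bot=-(1-y_0)+2y_3+2y_\bot+O(\theta),
\]
Equation~\eqref{eq:logi} holds up to step $k$. So up to step $k+1$ we have $y_0\le1-3\rho/4$. It follows that $y_0$ falls below $1/2$ in time $O(1)$ and satisfies~\eqref{eq:c2}. Now consider step $k+1$. If $t\le T$, then $y_1\ge3\rho/4-O(\zeta)$. If $t>T$, then $y_0=o(1)$ and $y_1\ge1-2\rho$. This proves the claim, and with it \eqref{eq:c1}--\eqref{eq:logi}.

For $t>T$ these bounds and~\eqref{eq:y} give $Dy_2\ge\beta y_2/2+\eta/2$. Hence $y_2$ cannot stay below $\rho$ for more than a time $O(\log N)$. At step $\sigma_2$, Lemma~\ref{lem:region} gives $y_0\le\zeta^2/\rho$. Thus $y_1=1-y_2+O(\zeta^2)\ge1/2$, and $y_3\le2\zeta^2$ by the same lemma. This is the induction hypothesis for the next stage.
\end{proof}

\section{The Single Vote}\label{sec:vote}

For $i\ge0$, \emph{cycle} $i$ is the interval $[\sigma_{4i},\sigma_{4i+4})$. It is \emph{complete} if $\sigma_{4i+4}<k^*$. It is \emph{loud} if the sum of $\delta_kv$ over its steps is at least $1$, and \emph{quiet} if $v\le N^{-1/21}$ at all of its steps.

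Informally, the margin contracts at rate $1/3$ in phase $0$ and expands at rate $1/3$ in phase $1$. The passage between the two follows a logistic curve, and the resulting weight in~\eqref{eq:disc} is the function $w$ of~\eqref{eq:w}. The bias contributes $-bI$ to the discounted margin, and the noise has variance $J/n$. The value of $b$ was chosen so that $(bI)^2n/(2J)=n\log N/(50N)$.

\begin{proposition}\label{prop:vote}
Let $0<\omega\le1/100$. There are $\rho$ and $p$ with the following property for large $N$. On $\{\sigma_{4i}<k^*\}$, with $\nu=n_{\sigma_{4i}}/N$,
\begin{align*}
\P(\text{cycle $i$ is complete and not loud}\mid\F_{\sigma_{4i}})&\le1-N^{-\nu/50-2\omega},\\
\P(\text{cycle $i$ is complete and not quiet}\mid\F_{\sigma_{4i}})&\le N^{-\nu/50+2\omega}.
\end{align*}
\end{proposition}

\begin{proof}
Write $\sigma_0,\dots,\sigma_4$ for the stopping times of the cycle, put $n=n_{\sigma_0}$, and measure the time $t$ from $\sigma_1$. The letter $C$ denotes absolute constants, and $C_\rho$ denotes constants that depend only on $\rho$. We choose first $\rho$, then $p$, then $N$.

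Let $\mathcal E$ be the event that~\eqref{eq:conc} holds with $x=32\eps$, for all $r,s,s'$ and all windows that start within a time $\log^2N$ after $\sigma_0$. There are $O(N\log^2N)$ starting steps, so $\P(\mathcal E^c\mid\F_{\sigma_0})\le N^{-2}$. In Steps 1 to 3 we assume that $\mathcal E$ holds and that the cycle is complete.

From $\sigma_0$ until time $t=T$ we have $y_2=O(\zeta)$, by~\eqref{eq:c1}. A window therefore contains $O(N\theta\zeta)=o(N\eps)$ splits and deaths. Let $\Delta_r(s,s')$ be the change of opinion caused by rule $r$, and put $\xi_k=\sum_{r\le5}\sum_{s,s'}\Delta_r(s,s')\xi_k^r(s,s')$. By~\eqref{eq:U} and Proposition~\ref{prop:mean}, on this interval the true margin satisfies
\begin{equation}\label{eq:fine}
m_{k+1}=(1+\delta_kg_k)m_k-b\delta_k+\xi_k+e_k,\qquad g_k=u-\tfrac23y_0-b .
\end{equation}
The sequence $(e_k)$ collects the terms in $\chi_k$, the terms $O(\delta_k/N)$, and the effects of splits, deaths and alterations. It has strength $C\sqrt p\,\eps$. The whole perturbation $-b\delta_k+\xi_k+e_k$ has strength $E=C_1\eps$, where $C_1\ge1$ is absolute.

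\medskip\noindent\textit{Step 1: erasure.}
By~\eqref{eq:u} and the initial condition, $u\le1/3+O(\theta)$ at all times. After a time $O(1)$ in stage $0$ we have $y_0\ge0.95$, hence $g_k\le-1/4$. By Proposition~\ref{prop:lin}(i), $|m|\le45E$ from the time $3\log N$ after $\sigma_0$ until $\sigma_1$. This period lasts more than $5\log N$, and during it $D(1/3-u)\le-(1/3-u)+O(\theta)$. Thus at step $\sigma_1$,
\begin{equation}\label{eq:start}
|m|\le45E,\qquad u=1/3+O(\theta).
\end{equation}

\medskip\noindent\textit{Step 2: the discounted margin.}
Let $Y(t)=1/(1+e^{-\beta t})$ and define $A$ by $Y(-A)=\rho$. Let $\tau$ be the first step with $t\ge2A$. On $[\sigma_1,\tau]$, Equations~\eqref{eq:fine}, \eqref{eq:start} and~\eqref{eq:u} give $m=O(\eps)$ and $u,x_\pm=1/3+O(\theta)$.

At step $\sigma_1$ we have $|y_0-(1-\rho)|\le p\rho+O(\zeta^2)$, by Proposition~\ref{prop:clock}. Equation~\eqref{eq:logi} is an Euler scheme with steps at most $p$ for the equation solved by $1-Y(t-A)$. Hence
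\begin{equation}\label{eq:Y}
|y_0-1+Y(t-A)|\le C_\rho p\qquad\text{on }[\sigma_1,\tau].
\end{equation}
Define $W_{\sigma_1}=w(-A)=w(A)$ and $W_{k+1}=W_k/(1+\delta_kg_k)$. Since $-w'/w=(2Y-1)/3$, we have $|g_k+(w'/w)(t-A)|\le C_\rho p$, and so
\begin{equation}\label{eq:W}
|W_k-w(t-A)|\le C_\rho p\qquad\text{on }[\sigma_1,\tau].
\end{equation}
The maximum and the total variation of $W$ on this interval are at most $C_\rho$.

Let $I_A$ and $J_A$ be the integrals in~\eqref{eq:w} restricted to $[-A,A]$. All sums below run over $\sigma_1\le k<\tau$. By~\eqref{eq:W} and by summation by parts,
\[
\Bigl|\sum\delta_kW_{k+1}-I_A\Bigr|\le C_\rho p,\qquad\Bigl|\sum W_{k+1}e_k\Bigr|\le C_\rho\sqrt p\,\eps .
\]
Put $M=\sqrt{n/J}\sum W_{k+1}\xi_k$. Equations~\eqref{eq:disc}, \eqref{eq:fine} and~\eqref{eq:start} give
\[
\left|\sqrt{\frac{n}{J\log N}}\;W_\tau m_\tau-\frac{M}{\sqrt{\log N}}+\frac{\sqrt\nu}5\right|\le C\bigl(w(A)+I-I_A\bigr)+C_\rho\sqrt p .
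\]
For small $p$ we have $W_\tau\le2w(A)$. So if $|m_\tau|\le200E$, the first term inside the absolute value is at most $Cw(A)$ in size. As $\rho\to0$, both $w(A)$ and $I-I_A$ tend to $0$. For $\rho$ small and then $p$ small we conclude that
\begin{equation}\label{eq:alt}
\begin{aligned}
M\ge(\sqrt\nu/5+\omega)\sqrt{\log N}&\quad\Longrightarrow\quad m_\tau\ge200E,\\
M\le(\sqrt\nu/5-\omega)\sqrt{\log N}&\quad\Longrightarrow\quad m_\tau\le-200E.
\end{aligned}
\end{equation}

\medskip\noindent\textit{Step 3: the outcome.}
We show that the cycle is loud if $m_\tau\ge200E$ and quiet if $m_\tau\le-200E$. By~\eqref{eq:Y} and~\eqref{eq:logi}, for small $p$ we have $y_0\le2\rho$ on $[\tau,\sigma_2]$. As long as $|m|\le1/4$, the right side of~\eqref{eq:u} at $u=0.3$ is at least $(0.07-1/16)/2>0$. So $u\ge0.3-O(\theta)$ and $g_k\ge1/4$. By Proposition~\ref{prop:lin}(ii), $|m|$ first reaches $1/4$ after $\tau$ at a time $t'\le4\log N<T$, and with the sign of $m_\tau$. Also $t'\ge\log N$, because~\eqref{eq:x} and~\eqref{eq:start} give $m=O(\theta e^{0.34t})$.

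Let $t''$ be the time which comes $T$ after $\sigma_3$. By Proposition~\ref{prop:clock}, $t''=O(\log N)$ and
\begin{equation}\label{eq:y0}
y_0=O(e^{-\beta t/2}+\zeta)\qquad\text{for }0\le t\le t''.
\end{equation}
Thus $y_0=O(N^{-1/180})$ on $[t',t'']$. As $u\ge0$, Equation~\eqref{eq:x} shows that $m$ keeps its sign on this interval, with $|m|\ge1/4-o(1)$.

If the sign is positive, then $x_+\ge1/5$ throughout stage $2$. By~\eqref{eq:v}, $v\ge0.15$ during a time at least $T-O(1)$, and the cycle is loud.

If the sign is negative, put $\psi=x_+/|m|$. On $[t',t'']$ we have $x_-\ge1/5$, and~\eqref{eq:x} gives
\[
D\psi=-\frac{x_-}{1+\delta_ku}\,\psi+O(y_0+\theta)\le-\psi/6+O(y_0+\theta).
\]
With~\eqref{eq:y0}, this yields for $T\le t\le t''$
\[
x_+=O\bigl(e^{-(t-t')/6}+e^{-\beta t/2}+\zeta\bigr)=O(N^{-1/20}).
\]
In the rest of the cycle $y_2=O(N^{-1/20})$: use~\eqref{eq:c1} before time $T$ and~\eqref{eq:c2} after time $t''$. By~\eqref{eq:v} the cycle is quiet.

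\medskip\noindent\textit{Step 4: the law of $M$.}
Refine the filtration by revealing, at each step, first the matching and then the choices of the matched agents one at a time. The weight $W_{k+1}$ is $\F_k$-measurable. Given the matching, $n_k\xi_k$ is the sum of the centered changes of opinion of the matched agents, and these are independent. So $M$ is the final value of a martingale with $O(N)$ increments of size $O(N^{-1/2})$.

To define this martingale on every path, set $M=0$ if $\sigma_1\ge k^*$. Otherwise stop at $\tau\wedge k_0$, or just before the first increment that would make the predictable variation $V$ exceed $1$. We check that this last stopping does not occur in a complete cycle on $\mathcal E$.

Given the matching, the change of opinion of an agent in state $s$ with a partner in state $s'$ has variance $pq(s,s')$, up to an error $Cp^2$, where $q=\sum_{r\le5}\lambda_r\Delta_r^2$. On $[\sigma_1,\tau]$,
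\begin{align*}
\sum_{s,s'}x_k(s)x_k(s')q(s,s')&=u(1-u)+2x_+x_-+\tfrac43y_0(1-u)+O(b)\\
&=(4+8y_0)/9+o(1).
\end{align*}
Moreover $n_k=(1+o(1))n$ throughout the cycle, and $(\chi_k)$ has strength $\theta$. Use~\eqref{eq:U}, summation by parts for the terms in $\chi_k$, and then~\eqref{eq:Y} and~\eqref{eq:W}. The total predictable variation up to $\tau$ is found to be within $C_\rho p$ of
\[
\frac1J\int_{-A}^Aw(t)^2\,\frac{4+8(1-Y(t))}9\,dt=\frac{J_A}J<1.
\]
The equality holds because $w$ is even and $Y(t)+Y(-t)=1$. For $\rho$ small and then $p$ small, the martingale is therefore not stopped early, and $1-\omega^2\le V\le1$.

Let $G$ be an independent standard normal variable and $\overline M=M+\sqrt{1-V}\,G$. Except with probability $2N^{-2}$ we have $|G|\le2\sqrt{\log N}$. In that case $|\overline M-M|\le2\omega\sqrt{\log N}$ in a complete cycle on $\mathcal E$. By~\eqref{eq:alt} and Step~3, outside an event of probability $3N^{-2}$, a complete cycle is
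\[
\text{loud if }\ \frac{\overline M}{\sqrt{\log N}}>\frac{\sqrt\nu}5+3\omega,\qquad
\text{quiet if }\ \frac{\overline M}{\sqrt{\log N}}\le\frac{\sqrt\nu}5-3\omega .
\]
Apply Lemma~\ref{lem:tail} conditionally on $\F_{\sigma_1\wedge k^*}$. For $1/4\le\nu\le4$, the numbers $\sqrt\nu/5\pm3\omega$ lie in $[0.07,0.43]$, and half their squares differ from $\nu/50$ by less than $3\omega/2$. Both inequalities follow.
\end{proof}

\section{Regulation and Detection}\label{sec:reg}

Fix $0<\alpha\le1/2$. Choose $\rho$ and $p$ by Proposition~\ref{prop:vote} with $\omega=\alpha/1000$, and put
\[
c=p^{3/2},\qquad a=\alpha/200,\qquad H=\exp(N^{1/20}),\qquad Q=\lceil N^{1/10}\rceil .
\]
Before $k_0$ we have $h_k\ge1/(2N)$, so fewer than $3NH$ steps are needed to reach parallel time $H$.

Group the cycles into consecutive \emph{blocks} of $Q$ cycles. A block is complete if all its cycles are. For a complete block let $L$ be its duration, and let
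\[
\Lambda^+=\sum\delta_kv,\qquad\Lambda^-=d\sum\delta_ky_2,
\]
where the sums run over its steps. By Proposition~\ref{prop:clock}, $L=\Theta(Q\log N)$ and $\Lambda^-=\Theta(dL)$. By Proposition~\ref{prop:mean}, $\log n$ varies by $O(\theta Q\log N)=o(1)$ over the part of any block that precedes $k^*$. The same is true over stage $-1$. Call a block \emph{low} if it starts with $n\le(1-\alpha/2)N$, and \emph{high} if it starts with $n\ge(1+\alpha/2)N$.

\begin{lemma}\label{lem:block}
With probability at least $1-1/H$, we have $k_1>3NH$, and every complete block among the first $3NH$ satisfies
\[
\Lambda^+\ge N^{a/2}\Lambda^-\ \text{ if it is low},\qquad\Lambda^+\le N^{-a/2}\Lambda^-\ \text{ if it is high}.
\]
\end{lemma}

\begin{proof}
Proposition~\ref{prop:conc} gives $\P(k_1\le3NH)=O(NH)\exp(-N^{1/5}/256)$.

In a low block, every cycle that starts before $k^*$ has $\nu\le1-\alpha/2+o(1)$. By Proposition~\ref{prop:vote}, each cycle of the block is loud or incomplete with conditional probability at least $dN^a$. Similarly, each cycle of a high block is complete and not quiet with conditional probability at most $dN^{-a}$. These events are determined at the end of the cycle, or at $k^*$ if that comes first. Their numbers can thus be compared with binomial variables, whose means are at least $QdN^{-a}\ge N^{0.07}$.

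By Chernoff's inequality, except with probability $\exp(-N^{0.07}/8)$, a complete low block has at least $QdN^a/2$ loud cycles, and a complete high block has at most $2QdN^{-a}$ cycles that are not quiet. In the first case $\Lambda^+\ge QdN^a/2$. In the second case
\[
\Lambda^+=O\bigl(L(dN^{-a}+N^{-1/21})\bigr)=O(dLN^{-a}).
\]
Compare with $\Lambda^-=\Theta(dQ\log N)$ and take a union bound over the blocks.
\end{proof}

\begin{theorem}[Regulation]\label{thm:reg}
For every $\alpha\in(0,1/2]$ there are $p,c>0$ such that the following holds for all large $N$. Run the $15$-state protocol of Section~\ref{sec:prot} from $n_0\in[N/2,2N]$ agents, all but at most $c\sqrt{N\log N}$ of them in state $(3,-1)$. Let the adversary have rate $c\sqrt{N\log N}$ and choose the sizes of the matchings. Then, with probability at least $1-\exp(-N^{1/20})$,
\[
(1-\alpha)N\le n_k\le(1+\alpha)N
\]
at all steps between parallel times $O(N^{0.42})$ and $\exp(N^{1/20})$. If $|n_0-N|\le\alpha N/2$, this holds from time $0$.
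\end{theorem}

\begin{proof}
Work on the event of Lemma~\ref{lem:block}. Over a complete block, $\log n$ changes by
\[
\theta(\Lambda^+-\Lambda^-)+O(\eps L).
\]
Since $\eps=o(\theta d)$, it increases by at least $\theta\Lambda^-/2$ over a low block and decreases by at least $\theta\Lambda^-/2$ over a high block. Within any block it varies by $o(1)$. Hence, for $k<k^*$ and $k\le3NH$,
\[
(1-o(1))\min\{n_0,(1-\alpha/2)N\}\le n_k\le(1+o(1))\max\{n_0,(1+\alpha/2)N\}.
\]
Suppose that $k_0\le3NH$. Then $k_0<k_1$, and by Proposition~\ref{prop:mean} step $k_0-1$ changes the size by only $O(\theta N)$. This contradicts the last display. So the display holds up to parallel time $H$, which proves the last assertion.

Finally $\theta\Lambda^-=\Theta(N^{-0.42}L)$. So a block that is neither low nor high starts within a time $O(N^{0.42})$, and the same argument applies from there on.
\end{proof}

\subsection*{Detection without Correction}
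Give each agent an additional bit, its \emph{flag}, with an arbitrary initial value. In rule 6 replace ``split'' by ``set the flag to $1$'', and in rule 7 replace ``die'' by ``set the flag to $0$''. This protocol has $30$ states, and only the adversary changes its size. The proofs up to Lemma~\ref{lem:block} apply as they stand, except that there are no splits or deaths and the drift of $\log n$ is zero.

\begin{theorem}[Detection]\label{thm:det}
For the adversary and the initial phases and opinions of Theorem~\ref{thm:reg}, the following holds with probability at least $1-\exp(-N^{1/20})$. Consider any step between parallel times $N^{0.44}$ and $\exp(N^{1/20})$ up to which the size has remained in $[N/4,4N]$. If the size is at most $(1-\alpha)N$, then all agents except a fraction $N^{-\alpha/500}$ have flag $1$. If it is at least $(1+\alpha)N$, then all agents except a fraction $N^{-\alpha/500}$ have flag $0$.
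\end{theorem}

Some exceptions are unavoidable, since the adversary can insert wrong flags.

\begin{proof}
Work on the event of Lemma~\ref{lem:block}, and let $f$ be the proportion of flags equal to $1$. As in Proposition~\ref{prop:mean}, $f$ has drift $\theta(v(1-f)-dy_2f)$, with an error of strength $O(\eps)$. It varies by $O(\theta Q\log N)$ within a block. Since $\theta^2L\le\eps$, its increment over a complete block is
\[
\Delta f=\theta\bigl(\Lambda^+(1-f)-\Lambda^-f\bigr)+O(\eps L),
\]
where $f$ is the value at the start of the block. The error term is $O(N^{-0.07}\theta\Lambda^-)$. Therefore
\begin{align*}
\Delta f&\le-\theta\Lambda^-\bigl(f-2N^{-a/2}\bigr)&&\text{in a high block},\\
\Delta(1-f)&\le-\theta\Lambda^+\bigl(1-f-2N^{-a/2}\bigr)&&\text{in a low block}.
\end{align*}
In both lines the coefficient $\theta\Lambda^\pm$ is at most $1$ and at least a constant times $\theta dL$.

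During the last $N^{0.43}$ units of time before the step considered, $\log n$ varies by $O(\eps N^{0.43})=o(1)$. So the blocks in this period are all low in the first case of the theorem, and all high in the second. The last, unfinished block changes $f$ by $O(\theta Q\log N)$. The proportion of wrong flags is thus at most
\[
2N^{-a/2}+\exp(-\Omega(N^{0.01}))+O(\theta Q\log N)\le N^{-\alpha/500}.\qedhere
\]
\end{proof}

One can run, side by side and with independent coins, one copy of this protocol for each target $\lfloor(1+\alpha)^jN\rfloor$ in $[N/2,2N]$. Each copy faces a randomized adversary, so the theorem applies to it after $c$ is halved. Let each agent output the smallest target whose flag is $1$, or $2N$ if there is none. As long as the size remains in $[N/2,2N]$, almost all agents then output it up to a factor $1+O(\alpha)$, and the number of states depends only on $\alpha$.

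\section{The Optimal Rate}\label{sec:imp}

A slightly stronger adversary can remove all randomness from the evolution of the counts, and can then shrink the population without changing its proportions. The scale $\sqrt{N\log N}$ for controlling the randomness of a round also occurs in the lower bound of Bar-Joseph and Ben-Or~\cite{BB} for consensus.

In this section the scheduler is fixed. It is either asynchronous, or synchronous with $2\ell_k=\gamma n_k+O(1)$ for some $\gamma\in(0,1]$. In the synchronous case we also allow unmatched agents to change state, split or die.

\begin{theorem}[Impossibility]\label{thm:imp}
For every $\Gamma>1$ there is $C$ such that the following holds for large $N$. Take any protocol with $S$ states and any initial configuration of $N$ agents, and put $R=\sqrt{N(S+\log N)}$. There is an adversary, making at most $CR$ alterations per round in the synchronous case and having rate $CR$ in the asynchronous case, which drives the size out of $[N/\Gamma,\Gamma N]$ within parallel time $O(\sqrt N)$, with probability at least $1-1/N$.
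\end{theorem}

\begin{proof}
Constants in this proof may depend on $\Gamma$, but not on the protocol or on $S$. If $S>N/(4\Gamma)$, the adversary deletes every agent. So assume $S\le N/(4\Gamma)$, which gives $S\le R$. A configuration is a vector in $\R_+^S$, and $|\cdot|$ is the $\ell^1$ norm. Let $\mu(s,s')$ be the mean configuration that replaces an interacting pair in states $s,s'$, and let $\mu(s)$ be the one that replaces an unmatched agent. Their norms are at most $4$ and $2$.

We construct a map $\Phi$ of $\R_+^S$ into itself, positively homogeneous of degree one, with $|\Phi(Z)|\le2|Z|$ and with the following property. If $N/(2\Gamma)\le|Z|\le2\Gamma N$ and a round starts from $\lfloor Z\rfloor$, rounded coordinatewise, then its result $X'$ satisfies
\begin{equation}\label{eq:track}
\P\bigl(|X'-\Phi(Z)|>C'R\bigr)\le N^{-2}.
\end{equation}
We use the fact that the norm of a vector is the maximum of $2^S$ linear forms with coefficients $\pm1$. By Azuma's maximal inequality and a union bound, a martingale in $\R^S$ with $O(N)$ increments of bounded norm therefore stays within $O(R)$ of its starting point, with probability at least $1-N^{-2}$.

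\medskip\noindent\textit{The synchronous case.} Put $\Phi(0)=0$ and
\[
\Phi(Z)=\frac{\gamma}{2|Z|}\sum_{s,s'}Z_sZ_{s'}\mu(s,s')+(1-\gamma)\sum_sZ_s\mu(s).
\]
This map is Lipschitz with an absolute constant, so
\[
\E X'=\Phi(\lfloor Z\rfloor)+O(1)=\Phi(Z)+O(S).
\]
Generate the matching from a uniform ordering of the agents. Reveal the ordering one agent at a time, and then the outcomes of the pairs and of the unmatched agents one at a time. A transposition affects at most two pairs, so the Doob martingale of $X'$ has increments of bounded norm. This gives~\eqref{eq:track}.

\medskip\noindent\textit{The asynchronous case.} Here a round will mean $\lfloor|Z|/16\rfloor$ consecutive interactions. Since $S\le|Z|/2$, the size stays between $3|Z|/8$ and $9|Z|/8$ during a round. Its parallel duration thus lies between $1/10$ and $1/3$. From a configuration $X$, the mean increment in one interaction is $\Psi(X)+O(1/N)$, where
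\[
\Psi(X)=\frac1{|X|^2}\sum_{s,s'}X_sX_{s'}\bigl(\mu(s,s')-\mathbf e_s-\mathbf e_{s'}\bigr)
\]
and the $\mathbf e_s$ are the unit vectors. The field $\Psi$ is bounded and homogeneous of degree zero, and it has Lipschitz constant $O(1/N)$ in this range of sizes. Its flow preserves $\R_+^S$, because the negative terms of $\Psi_s$ contain the factor $X_s$. The flow changes the norm at speed at most $2$. Let $\Phi(Z)$ be the value at time $|Z|/16$ of the flow started from $Z$. This map is homogeneous of degree one. The martingale bound and Gronwall's inequality give~\eqref{eq:track}.

\medskip\noindent\textit{The attack.} For $\kappa\in\{1,1-N^{-1/2}\}$ consider the deterministic sequence
\[
Z_j=\kappa^j\Phi^j(X_0),
\]
where $X_0$ is the initial configuration. By homogeneity, $Z_{j+1}=\kappa\Phi(Z_j)$. At $j_1=\lceil\sqrt N\log(5\Gamma^2)\rceil$ the two sequences differ by a factor of at least $5\Gamma^2$. So for one of the two values of $\kappa$, the norm $|Z_j|$ leaves $[N/(2\Gamma),2\Gamma N]$ at a first index $j_0\le j_1$. Fix this value.

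After round $j$, for $1\le j\le j_0$, the adversary turns the configuration into $\lfloor Z_j\rfloor$ if its budget allows. By~\eqref{eq:track}, this costs at most
\[
C'R+4\Gamma\sqrt N+S=O(R)
\]
alterations in every round, except with total probability $j_1N^{-2}\le1/N$. After round $j_0$ the size is less than $N/(2\Gamma)$ or more than $2\Gamma N-S>\Gamma N$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:conc}}

Let $k<k_0$. Given $\F_k$ and the matching, $U_k^r$ is binomial with parameters $U_k\le2\ell_k$ and $p\lambda_r$. Since $e^z-1-z\le z^2$ for $|z|\le1$, and $n_k\ge N/4$,
\[
\log\E\bigl(e^{z\xi^r_k}\mid\F_k\bigr)\le2\ell_kp\lambda_r\frac{z^2}{n_k^2}\le\frac{4\lambda_r\delta_kz^2}{N},\qquad|z|\le N/4 .
\]

To treat $\chi_k$, draw the $2\ell_k$ matched agents one at a time and pair consecutive ones. A transposition of two agents affects at most two pairs, and so changes $U_k$ by at most $4$. The Doob martingale of $U_k$ thus has increments bounded by $4$. Hoeffding's lemma gives, for all real $z$,
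\[
\log\E\bigl(e^{z\chi_k}\mid\F_k\bigr)\le\ell_k\left(\frac{4pz}{n_k}\right)^2\le\frac{32p\delta_kz^2}N .
\]

Because $\delta_k$ is $\F_k$-measurable, the longest window starting at $j$ ends at a stopping time, and the sum of $\delta_k$ over it is at most $2$. Apply the maximal inequality to the exponential supermartingales given by the two bounds. For $\xi^r$ take $z=\pm Nx/(16\sqrt{\lambda_r})$, which is allowed since $x\le\sqrt{\lambda_r}$. The first inequality in~\eqref{eq:conc} then fails with probability at most $2\exp(-Nx^2/32)$. For $\chi$ take $z=\pm Nx/(128\sqrt p)$. The second inequality then fails with probability at most $2\exp(-Nx^2/256)$. \qed

\end{document}
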